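\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{An elementary derivation of the edge transition in the bordered GUE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bassler, Forrester and Frankel bordered a GUE matrix by a Gaussian row and column having their own mean and variance. They found that the separation of the largest eigenvalue is governed by the one parameter kernel of Baik, Ben Arous and P\'ech\'e. A short proof of this theorem is given. The correlation kernel is obtained by an integration by parts, and its limit from a first order differential equation and dominated convergence. The same argument applies at every point of the critical line, including the points of negative mean which were left open, and it extends to any fixed number of borders.
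\end{abstract}
\maketitle

\section{Introduction}
A perturbation of low rank has no effect on the limiting density of a large random matrix, but it can pull the largest eigenvalue away from the rest. Baik, Ben Arous and P\'ech\'e \cite{BBP} determined the correlations at the onset of this separation for complex Wishart matrices. The same correlations occur when a rank one matrix is added to a member of the Gaussian unitary ensemble (GUE) \cite{Pe,DF}; see \cite{Fo23} for a review. They are determinantal, with kernel
\begin{equation}\label{Ks}
K^{(s)}(X,Y)=K^{\rm soft}(X,Y)+\Ai(X)B_s(Y),
\end{equation}
where $s$ is a real parameter and
$$
K^{\rm soft}(X,Y)=\frac{\Ai(X)\Ai'(Y)-\Ai'(X)\Ai(Y)}{X-Y},\qquad
B_s(Y)=e^{-sY}\Big(e^{s^3/3}-\int_Y^\infty e^{sT}\Ai(T)\,dT\Big).
$$
For $s\ge0$ one can also write $B_s(Y)=\int_{-\infty}^Ye^{-s(Y-T)}\Ai(T)\,dT$.

Bassler, Forrester and Frankel \cite{BFF} perturbed the variance as well as the mean. Let $G_N$ be an $N\times N$ GUE matrix, with probability density function (PDF) proportional to $\exp(-\Tr G_N^2)$, and border it $r$ times according to
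\begin{equation}\label{border}
G_{n+1}=\begin{bmatrix}b&\vec v^{\,\dagger}\\ \vec v&G_n\end{bmatrix}\qquad(n=N,\dots,N+r-1).
\end{equation}
At each step the new entries are independent of one another and of $G_n$. The corner $b$ has distribution ${\rm N}[\mu,\sigma/\sqrt2]$ and the components of $\vec v$ have distribution ${\rm N}[0,\sigma/2]+i{\rm N}[0,\sigma/2]$, the second argument being the standard deviation. Write $\mu=c\sqrt{N/2}$. The main theorem of \cite{BFF} (Propositions 4, 7 and 9 there) is that for $r=1$ the eigenvalues are determinantal with an explicit kernel, and that this kernel has soft edge limit (\ref{Ks}) when $(c,\sigma^2)$ approaches, on the scale $N^{-1/3}$, a point of the line $c+\sigma^2=2$ with $0\le c<2$.

The derivation in \cite{BFF} expands two functions as infinite Hermite series and inverts a Gram matrix. The coefficients involve Hermite polynomials and their Hilbert transforms, and are analysed through a second order difference equation. The limit of the series is then taken term by term, with separate calculations for $\sigma=1$, for $\mu=0$ and for $\mu>0$. This last step comes without a tail estimate, and it produces divergent expressions when $s<0$ or $c<0$. The cases $c<0$ and $r>1$ are left open. We know of no other derivation for $\sigma\ne1$. For $\sigma=1$ the proofs in \cite{Pe,DF} use the Harish-Chandra/Itzykson--Zuber integral and asymptotics of contour integrals. Bloemendal and Vir\'ag \cite{BV} treat the shifted mean ensembles for all $\beta$ through the stochastic Airy operator, obtaining convergence in law rather than convergence of kernels.

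Our proof needs no series, no matrix inversion and no division into cases. It rests on two observations. First, a border acts on the correlation kernel through a first order differential operator, so that the whole problem is to find the limit of one constant of integration. Second, after convolution with a Gaussian this constant becomes the Gaussian average of a bounded, nonnegative, elementary function. From random matrix theory we quote only the eigenvalue PDF of the GUE, the determinant formula (\ref{rho}), and the Airy limit (\ref{airy}) of the unperturbed GUE kernel.

The eigenvalue PDF is derived in Section 2 and the correlation kernel in Section 3. The theorem of \cite{BFF} is proved in Section 4 as Proposition \ref{main}, for all $c<2$ and all real $s$. A final subsection, not needed for that proof, treats general $r$.

\section{The eigenvalue PDF}
Integrals without terminals are over $\mathbb R$. Let $g$ be the PDF of the corner entry, and introduce the operator which annihilates it, together with its formal adjoint:
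$$
g(y)=\frac{e^{-(y-\mu)^2/\sigma^2}}{\sigma\sqrt\pi},\qquad
D=\frac{d}{dy}+\frac{2(y-\mu)}{\sigma^2},\qquad
D^*=-\frac{d}{dy}+\frac{2(y-\mu)}{\sigma^2}.
$$
Thus $Du=g\,(u/g)'$. Up to a constant factor, $D^*$ is Stein's operator for the density $g$ \cite{St}.

Let $\mathcal G$ be the space of continuous functions which are ${\rm O}(e^{-\delta y^2})$ for some $\delta>0$. For $f\in\mathcal G$ put
\begin{equation}\label{J}
Jf=u-g\int u,\qquad u(y)=\int_0^y\frac{g(y)}{g(t)}f(t)\,dt.
\end{equation}
Taking $\delta\le\sigma^{-2}$, the last integrand is ${\rm O}(e^{-\delta y^2+2|\mu y|/\sigma^2})$ uniformly in $t$, so $Jf\in\mathcal G$. Since $\int g=1$, the function $Jf$ is the unique solution of
\begin{equation}\label{J2}
D(Jf)=f,\qquad\int Jf=0.
\end{equation}

Write $\Delta(a)=\prod_{j<k}(a_j-a_k)$. The following statement is essentially known, and we include its proof for completeness. The change of variables is that of Forrester and Rains \cite{FR}, on which \cite[Section 2]{BFF} is also based. The formulation as a transformation of polynomial ensembles follows Kuijlaars \cite{Ku}.

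\begin{prop}\label{pdf}
Suppose the eigenvalue PDF of $G_n$ is proportional to
\begin{equation}\label{pe}
\Delta(a)\det[f_k(a_j)]_{j,k=1,\dots,n},\qquad f_1,\dots,f_n\in\mathcal G.
\end{equation}
Then the eigenvalue PDF of $G_{n+1}$ has the same form, with the $n+1$ functions $g,Jf_1,\dots,Jf_n$.
\end{prop}

\begin{proof}
Condition on $G_n$. The law of $\vec v$ is unitarily invariant, so we may take $G_n$ to be diagonal, with entries $a_1>\dots>a_n$. With $t_j=|v_j|^2$, the characteristic polynomial $\chi(x)=\prod_{k=1}^{n+1}(x-\lambda_k)$ of $G_{n+1}$ satisfies
$$
\frac{\chi(x)}{\prod_j(x-a_j)}=x-b-\sum_j\frac{t_j}{x-a_j},
$$
and hence
$$
b=\sum_k\lambda_k-\sum_ja_j,\qquad t_j=-\frac{\chi(a_j)}{\prod_{k\ne j}(a_j-a_k)}.
$$
Inspection of the signs of the $\chi(a_j)$ shows that this is a bijection from the region $\lambda_1>a_1>\lambda_2>\dots>a_n>\lambda_{n+1}$ onto $\mathbb R\times(0,\infty)^n$. Its Jacobian has modulus $\Delta(\lambda)/\Delta(a)$. Indeed, passing from $\lambda$ to the coefficients of $\chi$ contributes $\Delta(\lambda)$, passing from these to $\sum\lambda_k,\chi(a_1),\dots,\chi(a_n)$ contributes $\Delta(a)$, and the denominators contribute $\Delta(a)^{-2}$.

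The PDF of $(b,t)$ is proportional to $e^{-Q/\sigma^2}$, where
$$
Q=(b-\mu)^2+2\sum_jt_j=\Tr(G_{n+1}-\mu)^2-\Tr(G_n-\mu)^2.
$$
It is therefore a constant times $\prod_kg(\lambda_k)/\prod_jg(a_j)$. Put $F_k=Jf_k/g$, so that $F_k'=f_k/g$. On the interlacing region the joint PDF of $(\lambda,a)$ is then proportional to
$$
\Delta(\lambda)\prod_{k=1}^{n+1}g(\lambda_k)\,\det[F_k'(a_j)]_{j,k=1,\dots,n}.
$$
Integrating each $a_j$ over $(\lambda_{j+1},\lambda_j)$ turns the determinant into
$$
\det[F_k(\lambda_j)-F_k(\lambda_{j+1})]_{j,k=1,\dots,n}
=\pm\det[\,1\ \ F_1(\lambda_j)\ \cdots\ F_n(\lambda_j)\,]_{j=1,\dots,n+1}.
$$
It remains to multiply row $j$ by $g(\lambda_j)$.
\end{proof}

\section{Correlations}
\subsection{The effect of a border on the kernel}
Consider a PDF (\ref{pe}). Suppose that $p_1,\dots,p_n$ are polynomials of degree less than $n$ with $\int p_jf_k=\delta_{j,k}$, so that in particular they form a basis of such polynomials. By the standard theory of biorthogonal ensembles \cite{Bo}, \cite[Section 5.8]{Fo10}, the correlation functions are
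\begin{equation}\label{rho}
\rho_{(k)}(x_1,\dots,x_k)=\det[P_n(x_j,x_l)]_{j,l=1,\dots,k},\qquad P_n(x,y)=\sum_{j=1}^np_j(x)f_j(y).
\end{equation}
The kernel $P_n$ depends only on the span of the $f_k$, and so only on the PDF.

The idea of following a biorthogonal system through a matrix operation was used for sums and products in \cite{CKW,KR}. For a border it gives the following rule, in which a subscript on an operator indicates the variable it acts on.

\begin{prop}\label{step}
If the eigenvalues of $G_n$ have PDF (\ref{pe}) and kernel $P_n$ as in (\ref{rho}), then those of $G_{n+1}$ have kernel
\begin{equation}\label{rec}
P_{n+1}(x,y)=g(y)+D_x^*J_yP_n(x,y).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{J2}) and integration by parts,
$$
\int g=1,\qquad\int Jf_k=0,\qquad\int(D^*p_j)\,g=0,\qquad\int(D^*p_j)\,Jf_k=\int p_jf_k=\delta_{j,k}.
$$
So the polynomials $1,D^*p_1,\dots,D^*p_n$, which have degree at most $n$, are biorthogonal to the functions of Proposition \ref{pdf}.
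\end{proof}

The rule (\ref{rec}) has the form of a Darboux transformation. A connection between such transformations and the limiting kernel (\ref{Ks}) was established in \cite{BC}, by Riemann--Hilbert methods.

\subsection{The case $r=1$}
Let $H_k$ denote the Hermite polynomials, and put
$$
w_k(y)=e^{-y^2}H_k(y)=(-d/dy)^ke^{-y^2},\qquad\mathcal N_k=2^kk!\sqrt\pi,\qquad q_k=w_k/\mathcal N_k.
$$
The eigenvalue PDF of the GUE is proportional to $\Delta(a)^2\prod_je^{-a_j^2}$. It is thus of the form (\ref{pe}), with $P_N(x,y)=\sum_{k=0}^{N-1}H_k(x)q_k(y)$.

\begin{prop}\label{kernel}
The eigenvalues of $G_{N+1}$ are determinantal, with kernel
\begin{equation}\label{P1}
P_{N+1}(x,y)=P_N(x,y)+\frac{\sigma^{-2}H_N(x)\,Jw_{N-1}(y)+(1-\sigma^{-2})H_{N-1}(x)\,Jw_N(y)}{\mathcal N_{N-1}}.
\end{equation}
\end{prop}

\begin{proof}
Since $\int P_N(x,y)\,dy=1$, uniqueness in (\ref{J2}) gives $P_N=g(y)+J_yD_yP_N$. Subtracting this from (\ref{rec}),
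$$
P_{N+1}-P_N=J_y(D_x^*-D_y)P_N.
$$
From $H_k'=2kH_{k-1}$ and $2xH_k=H_{k+1}+2kH_{k-1}$ we have, with $H_{-1}=q_{-1}=0$,
\begin{align*}
\sigma^2D^*H_k&=H_{k+1}-2\mu H_k+2k(1-\sigma^2)H_{k-1},\\
\sigma^2Dq_k&=q_{k-1}-2\mu q_k+2(k+1)(1-\sigma^2)q_{k+1}.
\end{align*}
The sum over $k$ therefore telescopes:
$$
\sigma^2(D_x^*-D_y)P_N=H_N(x)q_{N-1}(y)+2N(\sigma^2-1)H_{N-1}(x)q_N(y).
$$
As $2Nq_N=w_N/\mathcal N_{N-1}$, applying $J_y$ gives (\ref{P1}).
\end{proof}

The determinants (\ref{rho}) are unchanged if $P_n$ is replaced by
$$
K_n(x,y)=e^{(y^2-x^2)/2}P_n(x,y).
$$
This is the normalization used in \cite{BFF}. Thus $K_N$ is the usual symmetric GUE kernel and, by the uniqueness noted below (\ref{rho}), $K_{N+1}$ is the kernel studied there.

\section{Soft edge scaling about the transition}
\subsection{Scaled variables}
Set
\begin{equation}\label{xy}
\nu=N^{1/3},\qquad\epsilon=\frac1{\sqrt2N^{1/6}},\qquad x=\sqrt{2N}+\epsilon X,\qquad y=\sqrt{2N}+\epsilon Y,
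\end{equation}
and note that $\epsilon\sqrt{2N}=\nu$. It is classical \cite{Fo93}, \cite[Section 3.7]{AGZ} that, uniformly for $X,Y$ in compact sets,
\begin{equation}\label{airy}
\epsilon K_N(x,y)\to K^{\rm soft}(X,Y).
\end{equation}
Throughout this section $\mu=c\sqrt{N/2}$ and $\sigma$ may depend on $N$, subject only to
\begin{equation}\label{hyp}
\inf_N\sigma>0,\qquad s_N:=N^{1/3}\,\frac{2-c-\sigma^2}{\sigma^2}\to s\in\mathbb R.
\end{equation}
In particular $\eta:=\epsilon^2/\sigma^2\to0$.

Define scaled versions $A_n$, $U_n$ of the functions in (\ref{P1}) by
$$
w_n(y)=\kappa_ne^{-\nu Y}A_n(Y),\qquad Jw_n(y)=\epsilon\kappa_ne^{-\nu Y}U_n(Y),\qquad
\kappa_n=\frac{\sqrt\pi}{\epsilon}(2N)^{n/2}e^{-3N/2}.
$$
Both belong to $\mathcal G$. Since $y^2=2N+2\nu Y+\epsilon^2Y^2$, formula (\ref{P1}) reads
\begin{equation}\label{K1}
\epsilon(K_{N+1}-K_N)(x,y)=\theta_Ne^{\epsilon^2(X^2+Y^2)/2}
\Big(\sigma^{-2}A_N(X)U_{N-1}(Y)+(1-\sigma^{-2})A_{N-1}(X)U_N(Y)\Big),
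\end{equation}
where, by Stirling's formula,
$$
\theta_N=\frac{\epsilon^2\kappa_N\kappa_{N-1}e^{2N}}{\mathcal N_{N-1}}=\frac{\sqrt{2\pi N}\,N^Ne^{-N}}{N!}\to1.
$$
Since $\epsilon D=d/dY+\nu+s_N+2\eta Y$, the conditions (\ref{J2}) read
\begin{equation}\label{ode}
U_n'+(s_N+2\eta Y)U_n=A_n,\qquad\int e^{-\nu Y}U_n(Y)\,dY=0.
\end{equation}
The form of the limit is now visible, because $B_s'+sB_s=\Ai$. We must show that $A_n\to\Ai$, and that the side condition in (\ref{ode}) selects the solution $B_s$.

\subsection{The Hermite factor}
Integration by parts gives $\int w_n(y)e^{zy}\,dy=\sqrt\pi z^ne^{z^2/4}$. With $z=(\nu+S)/\epsilon$ this becomes
\begin{equation}\label{Lam}
\Lambda_n(S):=\int A_n(T)e^{ST}\,dT=(1+\zeta)^ne^{-N\zeta+N\zeta^2/2},\qquad\zeta=S/\nu.
\end{equation}
All the estimates we need come from this formula. Part (b) below is a form of the classical Plancherel--Rotach asymptotics; compare \cite[Section 3.7]{AGZ}.

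\begin{lemma}\label{herm}
Let $n=N-d$ with $d\ge0$ fixed, and let $N\to\infty$. The following hold, the bounds being for large $N$ with constants independent of $N$.

{\rm(a)} $\Lambda_n(S)\to e^{S^3/3}$ locally uniformly on $\mathbb C$, and $0\le\Lambda_n(S)\le Ce^{S^3/6}$ for $-\nu\le S\le0$.

{\rm(b)} $A_n\to\Ai$ locally uniformly on $\mathbb R$, together with all derivatives. For each $\alpha>0$, we have $|A_n(T)|\le C_\alpha e^{-\alpha T}$ for all real $T$.
\end{lemma}

\begin{proof}
For $|\zeta|<1$,
$$
\log\Lambda_n(S)=n\Big(\frac{\zeta^3}3-\frac{\zeta^4}4+\cdots\Big)+d\Big(\frac{\zeta^2}2-\zeta\Big).
$$
As $N\zeta^3=S^3$, the limit in (a) follows. For $-1<\zeta\le0$ no term of the series is positive, so the right hand side is at most $S^3/6+3d/2$ once $n\ge N/2$. This proves (a).

For (b), Fourier inversion gives
$$
A_n(T)=\frac1{2\pi}\int\Lambda_n(\alpha+i\tau)e^{-(\alpha+i\tau)T}\,d\tau.
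$$
The same integral with $e^{S^3/3}$ in place of $\Lambda_n(S)$ is the usual representation of $\Ai(T)$. For large $N$,
$$
\frac{|\Lambda_n(\alpha+i\tau)|}{\Lambda_n(\alpha)}
=\Big(1+\frac{\tau^2}{(\nu+\alpha)^2}\Big)^{n/2}e^{-N\tau^2/(2\nu^2)}\le e^{-\alpha\tau^2/2},
$$
because $1+u\le e^u$, $n\le N$ and $N(\nu^{-2}-(\nu+\alpha)^{-2})\to2\alpha$. This gives the bound, and the limits follow by dominated convergence.
\end{proof}

\subsection{The constant of integration}
The side condition in (\ref{ode}) involves the entire oscillatory region of the Hermite polynomial. We avoid estimating there by convolving with a Gaussian, which replaces $A_n$ by the nonnegative function $\Lambda_n$.

\begin{prop}\label{const}
Assume (\ref{hyp}). For $n=N$ and $n=N-1$ we have $U_n\to B_s$ locally uniformly on $\mathbb R$.
\end{prop}

\begin{proof}
Put $F(T)=e^{s_NT+\eta T^2}U_n(T)$, so that $F'(T)=e^{s_NT+\eta T^2}A_n(T)$ by (\ref{ode}). Let $\gamma(m)=\sqrt{\eta/\pi}\,e^{-\eta m^2}$. In the convolutions of $\gamma$ with $F$ and $F'$ the factor $e^{\eta T^2}$ cancels, leaving
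$$
(\gamma*F)(m)=\gamma(m)\int U_n(T)e^{(s_N+2\eta m)T}\,dT,\qquad
(\gamma*F)'(m)=(\gamma*F')(m)=\gamma(m)\Lambda_n(s_N+2\eta m).
$$
The differentiation is justified because $U_n,A_n\in\mathcal G$. The side condition in (\ref{ode}) says exactly that $\gamma*F$ vanishes at $m_0=-(\nu+s_N)/(2\eta)$.

Fix $h=|s|+2$, put $m_1=h/(2\eta)$, and let $\xi$ be a Gaussian variable with density $\gamma(\,\cdot-m_1)$. Then $\mathbb EF(\xi)=(\gamma*F)(m_1)=\int_{m_0}^{m_1}(\gamma*F)'$. Taking expectations in $F(Y)=F(\xi)+\int_\xi^YF'$ therefore gives the exact formula
\begin{equation}\label{key}
F(Y)=\int_{m_0}^{m_1}\gamma(m)\Lambda_n(s_N+2\eta m)\,dm
+\int_{-\infty}^YF'(T)\,\mathbb P(\xi<T)\,dT-\int_Y^\infty F'(T)\,\mathbb P(\xi>T)\,dT.
\end{equation}
The bounds below justify the use of Fubini's theorem here.

In the first integral the argument of $\Lambda_n$ runs over $[-\nu,s_N+h]$, where $\Lambda_n$ is uniformly bounded by Lemma \ref{herm}(a). Substitute $m=t/\sqrt\eta$. The terminals tend to $-\infty$ and $+\infty$, so by dominated convergence
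$$
\frac1{\sqrt\pi}\int_{\sqrt\eta\,m_0}^{\sqrt\eta\,m_1}e^{-t^2}\Lambda_n(s_N+2\sqrt\eta\,t)\,dt\to e^{s^3/3}.
$$

For the other two integrals, recall that the smaller of $\mathbb P(\xi<T)$ and $\mathbb P(\xi>T)$ is at most $e^{-\eta(T-m_1)^2}$. Also $\eta T^2\le hT$ for $0\le T\le m_1$. Hence
$$
e^{\eta T^2}\mathbb P(\xi<T)\le e^{hT-h^2/(4\eta)}\quad(T\le m_1),\qquad
e^{\eta T^2}\mathbb P(\xi>T)\le e^{hT}\quad(T\ge0).
$$
For large $N$ we have $1\le s_N+h\le2h$. Lemma \ref{herm}(b), with $\alpha=1/2$ for $T\le0$ and $\alpha=2h+1/2$ for $T\ge0$, then gives $e^{(s_N+h)T}|A_n(T)|\le Ce^{-|T|/2}$. Consequently
\begin{equation}\label{dom}
|F'(T)|\,\mathbb P(\xi<T)\le Ce^{-h^2/(4\eta)}e^{-|T|/2}\quad(T\le m_1),\qquad
|F'(T)|\,\mathbb P(\xi>T)\le Ce^{-T/2}\quad(T\ge0).
\end{equation}
Fix $R>0$. Since $m_1\to\infty$, the first bound shows that the second integral in (\ref{key}) tends to $0$ uniformly for $|Y|\le R$. The integrand of the third tends locally uniformly to $e^{sT}\Ai(T)$, and by the second bound it does so in $L^1(-R,\infty)$. Thus $F(Y)\to e^{s^3/3}-\int_Y^\infty e^{sT}\Ai(T)\,dT=e^{sY}B_s(Y)$ uniformly for $|Y|\le R$, which is the assertion.
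\end{proof}

\subsection{The limiting kernel}
We can now prove the theorem of \cite{BFF}, under weaker hypotheses.

\begin{prop}\label{main}
Let $\mu=c\sqrt{N/2}$ and $\sigma$ satisfy (\ref{hyp}), and scale $x,y$ as in (\ref{xy}). Then, uniformly for $X,Y$ in compact sets,
\begin{equation}\label{limit}
\lim_{N\to\infty}\frac1{\sqrt2N^{1/6}}K_{N+1}(x,y)=K^{\rm soft}(X,Y)+\Ai(X)B_s(Y).
\end{equation}
The scaled correlation functions $\epsilon^k\rho_{(k)}$ of $G_{N+1}$ therefore converge locally uniformly to $\det[K^{(s)}(X_j,X_l)]_{j,l=1,\dots,k}$. In particular this holds when
\begin{equation}\label{tune}
c=\hat c+\frac{s_1}{N^{1/3}},\qquad\sigma^2=2-\hat c-\frac{s_2}{N^{1/3}},\qquad s=\frac{s_2-s_1}{2-\hat c},
\end{equation}
for any $\hat c<2$ and any real $s_1,s_2$.
\end{prop}

\begin{proof}
By Lemma \ref{herm}(b) and Proposition \ref{const}, both $A_N(X)U_{N-1}(Y)$ and $A_{N-1}(X)U_N(Y)$ tend to $\Ai(X)B_s(Y)$. Their coefficients $\sigma^{-2}$ and $1-\sigma^{-2}$ in (\ref{K1}) are bounded and sum to $1$. Adding (\ref{airy}) gives (\ref{limit}). Under (\ref{tune}), $s_N=(s_2-s_1)/\sigma^2\to s$.
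\end{proof}

The choice $\hat c=s_1=0$, $s_2=2s$ is \cite[Proposition 7]{BFF}, and the choice $\hat c=1$, $s_2=0$ is the shifted mean GUE. The range $0<\hat c<2$ is \cite[Proposition 9]{BFF}, and the range $\hat c<0$ confirms the expectation stated after that proposition.

The value of $s$ printed in \cite[Proposition 9]{BFF} is $((\hat c-3)s_1+2s_2)/(2(2-\hat c))$. This agrees with (\ref{tune}) when $s_1=0$ or $\hat c=1$, and should otherwise be replaced by (\ref{tune}). The difference is a slip in an expansion. In \cite{BFF}, $s$ is read off from the root near $1$ of $z^2-cz+1-\sigma^2$, and this root is $1-N^{-1/3}(s_2-s_1)/(2-\hat c)+{\rm O}(N^{-2/3})$.

\subsection{General $r$}
Further borders are handled by differentiating the case $r=1$ with respect to the mean.

\begin{prop}\label{genr}
Fix $r\ge1$. Under (\ref{hyp}), and uniformly for $X,Y$ in compact sets,
$$
\lim_{N\to\infty}\epsilon K_{N+r}(x,y)=K^{\rm soft}(X,Y)
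+\sum_{j=0}^{r-1}\frac1{j!}\big[(s-\partial_X)^j\Ai(X)\big]\big[(-\partial_s)^jB_s(Y)\big].
$$
\end{prop}

\begin{proof}
By (\ref{rec}), $P_{N+j+1}-P_{N+j}=(D_x^*J_y)^j(P_{N+1}-P_N)$. Differentiating (\ref{J2}) repeatedly in $\mu$, and using uniqueness, gives
$$
\partial_\mu^jJf=j!\,(2/\sigma^2)^jJ^{j+1}f.
$$
Differentiation under the integral sign is allowed, since it inserts only polynomial factors in (\ref{J}). At fixed $N$ and $\sigma$ we may use $s_N$ as the parameter in place of $\mu$, with $\partial s_N/\partial\mu=-2\epsilon/\sigma^2$. Also $H_n(x)=\kappa_ne^{2N+\nu X+\epsilon^2X^2}A_n(X)$. It follows that $\epsilon(K_{N+j+1}-K_{N+j})$ is the right hand side of (\ref{K1}) with $A_n$ and $U_n$ replaced by
$$
\big(s_N+2(\eta-\epsilon^2)X-\partial_X\big)^jA_n\qquad\text{and}\qquad\frac1{j!}(-\partial_{s_N})^jU_n
$$
respectively. The first of these tends to $(s-\partial_X)^j\Ai$ by Lemma \ref{herm}(b).

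For the second, differentiate (\ref{key}) $j$ times in $s_N$, keeping $h$ fixed. The last two integrands are multiplied by $T^j$, which the bounds (\ref{dom}) absorb. In the first integral $\Lambda_n$ becomes $\Lambda_n^{(j)}$. The terminal $m_0$ contributes nothing for large $N$, since $\Lambda_n$ has a zero of order $n$ at $-\nu$. By (\ref{Lam}),
$$
\Lambda_n'(S)=\big(S^2-(N-n)/\nu\big)\Lambda_{n-1}(S).
$$
So $\Lambda_n^{(j)}$ is a combination of $\Lambda_n,\dots,\Lambda_{n-j}$, multiplied by polynomials whose degrees and coefficients are bounded in $N$. By Lemma \ref{herm}(a) it is uniformly bounded on $[-\nu,s_N+h]$, and it tends locally uniformly to $\partial_S^je^{S^3/3}$. The limits in the proof of Proposition \ref{const} can thus be taken as before, giving $\partial_{s_N}^jF\to\partial_s^j(e^{sY}B_s)$ for every $j$. By the Leibniz rule $\partial_{s_N}^jU_n\to\partial_s^jB_s$. We conclude as in Proposition \ref{main}, and sum over $j=0,\dots,r-1$.
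\end{proof}

The limit in Proposition \ref{genr} depends on $\mu$ and $\sigma$ only through $s$. For every fixed $r$, the critical correlations of the bordered GUE are therefore those found for $\sigma=1$ in \cite{Pe,DF}.

\end{document}
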